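# Half-tiles, half-turns and the hyperbolic geometry of square-tiled surfaces

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Take three Euclidean squares forming an L and glue opposite sides by translations. This gives a surface of genus 2 with one vertex, of angle $6\pi$. Cut each square along its horizontal median. Replace each of the six halves by a symmetric hyperbolic quadrangle, with two right angles on a base of length $\ell$ and two angles $\pi/6$ at the top. The result is a smooth hyperbolic surface, on which the bases form two closed geodesics of lengths $2\ell$ and $\ell$.

Now slide along both geodesics by the same distance $t\ell$. As $\ell$ and $t$ vary, one obtains exactly the Teichmüller disk of the L. Adding 1 to $t$ is a half twist along the first geodesic and a full twist along the second. On the flat side it is the shear $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

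This is an instance of the main result of Lelièvre and Silhol [Le-Si], which has three parts.

- A surface tiled by equal rectangles is uniformized by a Fuchsian group read off from the gluings, and the edges and medians of the tiles are hyperbolic geodesics (their Propositions 3.2 and 3.3).
- If all vertices have the same angle, the Teichmüller disk has a simple description in Fenchel–Nielsen coordinates (their Proposition 3.6).
- In that case $\mathrm{PSL}_2(\mathbb Z)$ acts on the disk by fractional Dehn twists (their Corollary 3.7).

We give a short proof of all three (see Propositions **2.2** and **3.1** and Corollary **3.2**). We do not revisit the applications to equations of curves.

The proof in [Le-Si] assembles a fundamental polygon, applies Poincaré's polygon theorem, and extends a conformal map by Schwarz reflection. It needs separate setups for Abelian and quadratic differentials, and it recovers twist parameters from the lengths of auxiliary geodesics.

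Working with half-tiles removes these steps. Half-tiles are always glued in the same three ways, so every loop is a word in three letters. Uniformization then amounts to comparing two subgroups of one fundamental group. For the Teichmüller disk, the point is that two of the three letters are determined by the length $\ell$, while the third is a half-turn whose center is free to move along a line (Lemma **1.1**). Moving that center is the twist.

The only analytic input is the uniformization of a sphere with four marked points, which is also taken as known in [Le-Si]. The other facts used are basic properties of Teichmüller space, stated in section **3**. No result of [Le-Si] is used.

Several ingredients are borrowed. The use of anti-conformal symmetries to find common geodesics comes from [Le-Si]. Square-tiled surfaces are described by subgroups in [Sch], and as covers of a sphere branched over four points in, for example, [Ku]. Lemma **1.1** is the classical Saccheri construction; for groups generated by three half-turns see [Bea], section 11.5. Gao and Wang [Ga-Wa] parametrize one family of Teichmüller disks by the length and twist of a sphere with four cone points.

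## 1. Half-turns and Fuchsian groups in genus 0

Let $\operatorname{Im}\tau>0$, and let $H=H_\tau$ be the parallelogram with *base* $[-1,1]$ and *top* $[\tau-1,\tau+1]$. It is a fundamental domain for
$$P_\tau=\{z\mapsto\pm z+\lambda\ :\ \lambda\in2\mathbb Z+2\tau\mathbb Z\}.$$
The sphere $O=\mathbb C/P_\tau$ is obtained from $H$ by gluing the right side to the left side, and folding the base and the top at their midpoints.

Fix $n\in\{3,4,\dots,\infty\}$. Mark on $O$ the images of $0,\,1,\,\tau,\,1+\tau$, with respective orders $2,2,2,n$. The uniformization theorem ([Fa-Kr], IV.9) gives a Fuchsian group $G_0$ and a holomorphic quotient map
$$\pi:\mathbb D\to\mathbb D/G_0=O.$$
Its local degree is the prescribed order above each marked point, and 1 elsewhere. A point of order $\infty$ is removed from $O$. The map $\pi$ is unique up to an automorphism of $\mathbb D$.

A superscript $\circ$ will mean that the marked points, or their preimages, have been removed. Choose a base point inside $H$ and a lift of it to $\mathbb D$. The regular covering $\mathbb D^\circ\to O^\circ$ defines a surjection
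$$\rho:\pi_1(O^\circ)\to G_0,$$
where loops are composed from left to right.

Let $h$, $r_1$, $r_2$ be the loops that leave $H$ exactly once: through the right side, the left half of the base, and the left half of the top, respectively. Put
$$A=\rho(h),\qquad e_1=\rho(r_1),\qquad e_2=\rho(r_2).$$
The loops $r_1$, $hr_1$, $r_2$, $hr_2$ each go once around one of the four marked points. Hence:

$(*)$ *The elements $e_1$, $Ae_1$, $e_2$ are half-turns with distinct centers. If $n$ is finite, $Ae_2$ is a rotation of angle $\pm2\pi/n$.*

The *word* of a loop is obtained by writing $A$, $A^{-1}$, $e_1$ or $e_2$ each time the loop leaves $H$ through the right side, the left side, the base or the top, respectively. Since $e_1$ and $e_2$ are involutions, the value of this word is the image of the loop under $\rho$.

For the rest of this section $n$ is finite. Consider a hyperbolic quadrangle with a base of length $\ell$ and two equal legs perpendicular to it. As the legs grow from $0$ to $\infty$, its two equal top angles decrease strictly from $\pi/2$ to $0$. So there is exactly one such quadrangle $K_\ell$ with top angles $\pi/n$, and it depends continuously on $\ell$.

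Place $K_\ell$ in the upper half of $\mathbb D$, with its base on the real axis and centered at 0. Let $\sigma$ and $\varepsilon_\ell$ be the half-turns about the midpoints of its base and of its top. Let $A_\ell^{\,s}$ be the translation by $s\ell$ along the real axis.

**1.1 Lemma.** *For every $\tau$ there are $\ell>0$ and $t\in\mathbb R$ such that an isometry of $\mathbb D$ conjugates $(A,e_1,e_2)$ to*
$$(A_\ell,\ A_\ell^{-t}\sigma,\ \varepsilon_\ell).\tag{1.1.1}$$

**Proof.** By $(*)$, $A=(Ae_1)e_1$ is a translation whose axis contains the center of $e_1$. Let $\ell$ be its translation length.

Let $x$ be the center of the rotation $Ae_2$. Then $e_2x=A^{-1}x$, so $e_2$ is the half-turn about the midpoint of $[A^{-1}x,x]$. The rotation $Ae_2$ sends $A^{-1}x$ to $Ax$, so these two points subtend the angle $2\pi/n<\pi$ at $x$. In particular $x$ is not on the axis of $A$.

Drop perpendiculars from $A^{-1}x$ and $x$ to the axis. They are the equal legs of a quadrangle with base $\ell$ and acute top angles $\theta$. Reflection in the leg through $x$ exchanges $A^{-1}x$ and $Ax$, so $2\theta=2\pi/n$. The quadrangle is therefore a copy of $K_\ell$.

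Moving it to standard position turns $A$ into $A_\ell$ and $e_2$ into $\varepsilon_\ell$. It turns $e_1$ into a half-turn centered on the real axis, and every such half-turn is of the form $A_\ell^{-t}\sigma$. ∎

**1.2 Lemma.** *If $(\ell,t)$ satisfies Lemma **1.1** for $\tau$, then $(\ell,t+1)$ satisfies it for $\tau+1$.*

**Proof.** The translation $z\mapsto z-1$ normalizes $P_{\tau+1}=P_\tau$, and identifies the two marked spheres with their orders. It takes $H_{\tau+1}$ to the parallelogram with base $[-2,0]$ and the same top as $H_\tau$.

Choose the base point on the open segment from $-1$ to $\tau$, which lies inside both parallelograms. The loops $h$ and $r_2$ are then the same for both. The new loop $r_1$ goes once around the image of the corner $-1$ of $H_\tau$. Up to orientation, it leaves $H_\tau$ first through the left side and then through the base. The new triple is thus $(A,A^{-1}e_1,e_2)$. ∎

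## 2. Uniformization and multi-geodesic tessellations

Take finitely many copies of the parallelogram with vertices $\pm1\pm\tau$. Glue their sides in pairs, by translations or half-turns, to form a connected closed Riemann surface $S=S_\tau$. Let $S^*$ be the complement of the vertices.

Each vertex has total angle $k\pi$ for some integer $k\geqslant1$. The quadratic differential induced by $dz^2$ has order $k-2$ there. Regular vertices ($k=2$) and poles ($k=1$) are allowed.

**2.1 Definition.** *We say that $n$ satisfies the angle condition if $n=\infty$, or if $k$ divides $n$ at every vertex.*

Cut each tile along its horizontal median $[-1,1]$. Identify both halves with $H$, the lower one by $z\mapsto-z$. Whatever the gluings of the tiles, the half-tiles are then glued in only three ways: right side to left side by a translation, base to base by a half-turn, and top to top by a half-turn.

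These are the gluings that define $O$. Sending each half-tile to $H$ therefore gives a holomorphic map
$$f:S\to O.$$
Its local degree is 2 at the centers of the tiles and the midpoints of the edges, $k$ at a vertex of angle $k\pi$, and 1 elsewhere.

Base the loops of $S^\circ$ at a point above the base point of $O^\circ$. The word of such a loop is the word of its projection. It records the sides through which the loop leaves the successive half-tiles, so it depends only on the combinatorics and not on $\tau$.

**2.2 Proposition.** *Let $n\geqslant3$ satisfy the angle condition. Let $w_1,\dots,w_s$ be the words of loops in $S^\circ$ that generate $\pi_1(S^*)$. Let $G$ be the group generated by the $w_j(A,e_1,e_2)$. Then:*

(i) *$G$ is a discrete subgroup of $\operatorname{Aut}(\mathbb D)$;*

(ii) *$\mathbb D/G$ is conformally equivalent to $S$, the vertices being cusps if $n=\infty$.*

*If the tiles are rectangles, then moreover, for the induced hyperbolic metric:*

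(iii) *the edges of the tiles are geodesic arcs;*

(iv) *the horizontal and vertical medians are geodesic and extend to simple closed geodesics.*

**Proof.** Assertion (i) holds because $G\subset G_0$.

Put $N=f_*\pi_1(S^\circ)$. The group $\pi_1(S^\circ)$ is generated by the chosen loops, together with conjugates of small loops around the centers and the edge midpoints. The latter project to squares of small loops around points of order 2, so $\rho$ kills them. Thus $\rho(N)=G$.

The group $\pi_1(\mathbb D^\circ)$ is generated by conjugates of small loops around the punctures. Hence $\ker\rho$ is generated by conjugates of the powers $c^m$, where $c$ is a small loop around a marked point of finite order $m$. The cycle lengths of $c$ on a fiber of $f$ are the local degrees of $f$ above that point. They divide $m$, by the angle condition in the case of the vertices. So $\ker\rho$ acts trivially on the fiber, and $\ker\rho\subset N$.

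It follows that $N=\rho^{-1}(G)$. The finite coverings $S^\circ$ and $\mathbb D^\circ/G$ of $O^\circ$ thus correspond to the same subgroup, and are conformally isomorphic. By the removable singularity theorem, the isomorphism extends above the marked points of finite order. This proves (ii).

Now pull back the hyperbolic metric of $O$ to the complement in $\mathbb C$ of the $P_\tau$-orbit of $1+\tau$. The result is smooth, because $\mathbb C\to O$ and $\pi$ have the same local degrees there. It is $P_\tau$-invariant, and it is the hyperbolic metric of $S^*$ written in the flat charts.

If $\tau$ is pure imaginary, complex conjugation induces an anti-conformal involution of $O$ fixing each marked point. By the uniqueness of $\pi$, this involution is an isometry. So the metric on the plane is invariant under all the maps $z\mapsto\pm\bar z+\lambda$ with $\lambda\in2\mathbb Z+2\tau\mathbb Z$.

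These maps include the reflections in the lines $\operatorname{Re}z\in\mathbb Z$ and $\operatorname{Im}z\in|\tau|\mathbb Z$. Those lines are therefore geodesic away from the vertices, and they contain the edges and the medians. Finally, the horizontal medians form a compact one-dimensional submanifold of $S^*$ without boundary, that is, a disjoint union of simple closed curves. The same holds for the vertical medians. ∎

**2.3 Remark.** We indicate how this matches the notation of [Le-Si]. The loops used there are given by the side pairings of a simply connected arrangement of rectangles. Moving right by one tile contributes $A$, moving up by one tile contributes $B=e_2e_1$, and passing to the other half of a tile contributes $e_1$.

For rectangles, (iv) shows that $[0,1]$ and $[0,\tau]$ lift to orthogonal geodesic segments. They join the center of $e_1$ to the centers of $Ae_1$ and $e_2$. So $A$ and $B$ have orthogonal axes meeting at the center of $e_1$, which is the normalization of [Le-Si]. For finite $n$ this is the case $t=0$ of Lemma **1.1**.

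If all gluings are translations, the words involve only $A$ and $B$. The proposition applied to a single tile shows that $\langle A,B\rangle$ uniformizes the torus, with signature $(1;n/2)$. This case is Proposition 3.2 of [Le-Si], whose $n$ is our $n/2$. The general case is their Proposition 3.3.

## 3. Balanced surfaces and fractional Dehn twists

Suppose now that $S$ is *balanced*: all its vertices have the same angle $n\pi$, with $n\geqslant3$. We use this value of $n$ in sections **1** and **2**.

The map $\mathbb D\to S_\tau$ of Proposition **2.2** then has local degree 1 everywhere, so it is the universal covering. In particular the genus $g$ is at least 2, and a loop with word $w$ has holonomy $w(A,e_1,e_2)$.

Keep the gluings fixed and let $\tau$ vary. Mark $S_\tau$ by the map from the square-tiled surface $S_i$ given on each tile by $x+iy\mapsto x+\tau y$. The $\mathrm{PSL}_2(\mathbb R)$-orbit of $S_i$ gives the Teichmüller disk
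$$\mathscr D=\{S_\tau:\operatorname{Im}\tau>0\}\subset\mathcal T_g,$$
on which $\mathrm{PSL}_2(\mathbb Z)$ acts through its action on $\tau$.

We use three standard facts.

(a) A point of $\mathcal T_g$ is determined by its holonomy, up to conjugation by an isometry of $\mathbb D$ of either orientation. It depends continuously on that holonomy ([Fa-Ma], section 10.3).

(b) The Fenchel–Nielsen coordinates of a pants decomposition give a homeomorphism $\mathcal T_g\to(\mathbb R_{>0}\times\mathbb R)^{3g-3}$ ([Fa-Ma], section 10.6). We count twists in full turns. Thus sliding by a distance $s$ along a pants geodesic of length $l$ adds $s/l$ to its twist and changes no other coordinate. A slide is positive if the far side of the geodesic moves to the right.

(c) The map $\tau\mapsto S_\tau$ is an isometric embedding of the hyperbolic plane for the Teichmüller metric (see [Ea-Ga]). In particular $\mathscr D$ is closed in $\mathcal T_g$ and homeomorphic to a plane.

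Let the horizontal cylinders of $S$ consist of $n_1,\dots,n_p$ tiles, and let $\gamma_1,\dots,\gamma_p$ be their medians. By **2.2** these are disjoint simple closed geodesics on $S_i$. Complete them in any way to a pants decomposition $\gamma_1,\dots,\gamma_{3g-3}$.

**3.1 Proposition.** *There are functions $f_{p+1},\dots,f_{3g-3}$ and $tw_1,\dots,tw_{3g-3}$, depending only on the gluings and the chosen coordinates, such that $\mathscr D$ is exactly the set of points with Fenchel–Nielsen coordinates*
$$\Bigl(n_1\ell,\ tw_1(\ell)+\frac t{n_1},\ \dots,\ n_p\ell,\ tw_p(\ell)+\frac t{n_p},\ f_{p+1}(\ell),\ tw_{p+1}(\ell),\ \dots,\ f_{3g-3}(\ell),\ tw_{3g-3}(\ell)\Bigr)\tag{3.1.1}$$
*for $\ell>0$ and $t\in\mathbb R$. The parameters $(\ell,t)$ of $S_\tau$ are those of Lemma **1.1**.*

**Proof.** Replace every half-tile by a copy of $K_\ell$. Each vertex is then surrounded by $2n$ angles $\pi/n$, and each midpoint of a vertical edge by four right angles. We obtain a smooth hyperbolic surface $X(\ell,0)$, marked by its decomposition into half-tiles. On it, $\gamma_j$ is a geodesic of length $n_j\ell$ for $j\leqslant p$.

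Define $f_j(\ell)$ and $tw_j(\ell)$ to be the remaining lengths and the twists of $X(\ell,0)$. Let $X(\ell,t)$ be obtained from it by sliding a distance $t\ell$ along each of $\gamma_1,\dots,\gamma_p$. By (b), $X(\ell,t)$ has coordinates (3.1.1).

To compute its holonomy, develop into $\mathbb D$ the successive half-tiles met by a loop. Suppose the current one is in position $uK_\ell$. For $t=0$, the next one is in position
$$uA_\ell K_\ell,\qquad uA_\ell^{-1}K_\ell,\qquad u\sigma K_\ell\qquad\text{or}\qquad u\varepsilon_\ell K_\ell,$$
according as the loop leaves through the right side, the left side, the base or the top.

The slide affects only the crossing of a base. Seen from $K_\ell$, it moves the far side by $A_\ell^{-t}$, so the third position becomes $uA_\ell^{-t}\sigma K_\ell$. A loop with word $w$ therefore has holonomy
$$w(A_\ell,\ A_\ell^{-t}\sigma,\ \varepsilon_\ell)$$
on $X(\ell,t)$. The same loop has holonomy $w(A,e_1,e_2)$ on $S_\tau$. By Lemma **1.1** and (a),
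$$S_\tau=X(\ell,t)\quad\text{in }\mathcal T_g.\tag{3.1.2}$$

It remains to see that every pair $(\ell,t)$ occurs. The map $X$ is continuous by (a), and $(\ell,t)$ is recovered continuously from the first two coordinates in (3.1.1). So the image of $X$ is a topological plane. By (c) and (3.1.2), $\mathscr D$ is a closed subset of it, also homeomorphic to a plane. By invariance of domain $\mathscr D$ is open in it as well, hence equal to it. ∎

Let $\varphi_1:\mathcal T_g\to\mathcal T_g$ be the product of the fractional Dehn twists of amounts $1/n_1,\dots,1/n_p$ along $\gamma_1,\dots,\gamma_p$. Define $\varphi_2$ in the same way from the vertical cylinders.

**3.2 Corollary.** *We have*
$$\varphi_1(S_\tau)=S_{\tau+1}\qquad\text{and}\qquad\varphi_2(S_\tau)=S_{\tau/(1-\tau)}.$$
*Hence $\varphi_1$ and $\varphi_2$ preserve $\mathscr D$ and generate the natural action of $\mathrm{PSL}_2(\mathbb Z)$ on it.*

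**Proof.** By construction $\varphi_1(X(\ell,t))=X(\ell,t+1)$. The first formula follows from (3.1.2) and Lemma **1.2**.

Let $S'$ be the tiling obtained by dividing the charts of $S_i$ by $i$. Its horizontal cylinders are the vertical cylinders of $S$. Dividing the charts of $S_\tau$ by $\tau$ identifies it, as a marked surface, with $S'_{-1/\tau}$. By the first formula, $\varphi_2$ replaces $-1/\tau$ by $1-1/\tau$, that is, $\tau$ by $\tau/(1-\tau)$.

Finally, $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ generate $\mathrm{SL}_2(\mathbb Z)$. ∎
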